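\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\RM}{{\mathbb{R}}}
\newcommand{\CM}{{\mathbb{C}}}
\newcommand{\NM}{{\mathbb{N}}}
\newcommand{\ZM}{{\mathbb{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A Short Proof of the Uniform Subharmonic Linear Stability of Lugiato-Lefever Periodic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haragus, Johnson and Perkins proved that, for a diffusively spectrally stable $T$-periodic wave of the Lugiato-Lefever equation, $NT$-periodic perturbations obey linear decay estimates that do not depend on $N$. Their argument rests on a high-frequency resolvent estimate and on the Gearhart-Pr\"uss theorem. We give a self-contained proof of the full result that needs neither. The linearized flow commutes with its generator and scales the symplectic form by $e^{-2t}$. These two identities show that each Bloch time-one map is a strict contraction up to a compact term. One compactness argument then gives exponential decay away from the critical mode, simultaneously for all Bloch frequencies, and the theorem follows by estimating one Gaussian sum.
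\end{abstract}

\section{Introduction}\label{S:intro}

This paper concerns the linearized dynamics near periodic steady states of the Lugiato-Lefever equation (LLE)
\begin{equation}\label{e:LLE}
\psi_t=-i\beta\psi_{xx}-(1+i\alpha)\psi+i|\psi|^2\psi+F,
\end{equation}
with detuning $\alpha\in\RM$, dispersion $\beta\in\RM\setminus\{0\}$ and forcing $F>0$. The equation was proposed in \cite{LL87} for the complex envelope $\psi(x,t)$ of the light in a pumped Kerr cavity, and it is now a standard model for optical frequency combs.

Let $\phi=\phi_r+i\phi_i\in H^1_{\rm loc}(\RM)$ be a $T$-periodic stationary solution. It solves an ordinary differential equation with polynomial nonlinearity, so it is smooth. We identify $\phi$ with the vector $(\phi_r,\phi_i)$. In these coordinates the linearization of \eqref{e:LLE} about $\phi$ is $v_t=\cA v$, where
\begin{equation}\label{e:A}
\cA=-I+\cJ\cL,\qquad
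\cJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\cL=-\beta\partial_x^2-\alpha+\begin{pmatrix}3\phi_r^2+\phi_i^2&2\phi_r\phi_i\\2\phi_r\phi_i&\phi_r^2+3\phi_i^2\end{pmatrix}.
\end{equation}
We are interested in subharmonic perturbations, that is, in data from the spaces $L^p_N:=L^p_{\rm per}(0,NT)$ with $N\in\NM$. The spectral hypothesis is the one made in \cite{HJP}.

\begin{definition}\label{D:stab}
For $\xi\in\RM$, let $\cA_\xi=e^{-i\xi x}\cA e^{i\xi x}$ be the Bloch operator on $L^2_{\rm per}(0,T)$. We call $\phi$ \emph{diffusively spectrally stable} if
\begin{enumerate}
\item every nonzero point in the spectrum of $\cA$ on $L^2(\RM)$ has negative real part;
\item for some $\theta>0$, one has $\Re\,\sigma(\cA_\xi)\leq-\theta\xi^2$ whenever $\xi\in[-\pi/T,\pi/T)$;
\item the eigenvalue $0$ of $\cA_0$ is algebraically simple, with eigenfunction $\phi'$.
\end{enumerate}
\end{definition}

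Examples include the small-amplitude waves of \cite{DH} and the periodic pulse trains of \cite{BdR}. For fixed $N$, the method of Stanislavova and Stefanov \cite{SS} gives exponential convergence to a translate of such a wave, but the rate degenerates as $N\to\infty$. The main theorem of Haragus, Johnson and Perkins \cite{HJP}, which we reprove here, gives algebraic rates that hold for all $N$ at once.

\begin{theorem}[Uniform Subharmonic Linear Stability, \cite{HJP}]\label{T:main}
Let $\phi$ be diffusively spectrally stable, and let $\cP_{0,N}$ be the spectral projection of $\cA$ on $L^2_N$ associated with the eigenvalue $0$. There is a constant $C>0$ with the following property. For each $N\in\NM$ and $f\in L^1_N\cap L^2_N$ there is a scalar function $\gamma_N(x,t)$, $NT$-periodic in $x$, such that for all $t\geq0$,
\begin{align}
\big\|e^{\cA t}(1-\cP_{0,N})f\big\|_{L^2_N}&\leq C(1+t)^{-1/4}\|f\|_{L^1_N\cap L^2_N},\label{e:r1}\\
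\bigg\|\gamma_N(\cdot,t)-\frac{\langle\phi',\cP_{0,N}f\rangle_{L^2(0,T)}}{\|\phi'\|_{L^2(0,T)}^2}\bigg\|_{L^2_N}&\leq C(1+t)^{-1/4}\|f\|_{L^1_N\cap L^2_N},\label{e:r2}\\
\big\|e^{\cA t}f-\phi'\gamma_N(\cdot,t)\big\|_{L^2_N}&\leq C(1+t)^{-3/4}\|f\|_{L^1_N\cap L^2_N}.\label{e:r3}
\end{align}
\end{theorem}

Since $\phi+\gamma_N\phi'\approx\phi(\cdot+\gamma_N)$, the theorem says that the slowest part of a perturbation is a modulation of the phase, and that this modulation relaxes diffusively to a constant.

The difficulty lies in showing that everything else decays exponentially, uniformly in the Bloch frequency $\xi$. The semigroups $e^{\cA_\xi t}$ are neither analytic nor compact, so the location of the spectrum does not by itself give decay. In \cite{HJP} this step is carried out by adapting the high-frequency resolvent estimate of \cite{SS} to $\xi\neq0$ and applying the Gearhart-Pr\"uss theorem, with constants that must be independent of $\xi$. The nonlinear results \cite{HJPR1,HJPR2} take their semigroup bounds from there. Later work on related forms of the LLE \cite{B24,BPR,B26} also proceeds through resolvent estimates and the Gearhart-Pr\"uss theorem. In \cite{B26}, uniformity in parameters is obtained by following the constants through the proof of that theorem.

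We replace both tools by the elementary inequality
\begin{equation}\label{e:LYintro}
\|e^{\cA_\xi}g\|_{L^2}\leq e^{-1}\|g\|_{L^2}+C\|g\|_{H^{-1}}.
\end{equation}
It prevents approximate eigenfunctions that do not decay from escaping to high frequencies. A failure of uniform decay therefore produces a true eigenfunction, which Definition~\ref{D:stab} rules out. Resolvents appear only on one small circle around the origin, where they define the critical projection.

Several ideas here are borrowed. Inequalities of the form \eqref{e:LYintro} are known in ergodic theory as Lasota-Yorke inequalities, and Keller and Liverani \cite{KL} used them to control spectra under perturbations that are not small in norm. Measuring how far a symplectic map is from being unitary through its commutator with $\cJ$ comes from the theory of Bogoliubov transformations; see \cite{Shale}, and \cite{BD} for one-parameter groups. For the LLE, the closest relatives of \eqref{e:LYintro} known to us are the damping estimates of \cite{HJPR1,Z}, which bound higher Sobolev norms in terms of the $L^2$ norm. Finally, the extraction of the phase in Section~\ref{S:sub} is a shortened form of the one in \cite{HJP}, which builds on \cite{JNRZ,Sch}. Our version needs no smooth cutoff and no Taylor expansion of the critical eigenvalue.

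\medskip

Section~\ref{S:prelim} sets up the Bloch decomposition, isolates the critical mode, and proves \eqref{e:LYintro} together with the resulting exponential decay. Theorem~\ref{T:main} is proved in Section~\ref{S:sub}. Section~\ref{S:scope} comments on the reach of the argument.

\section{Preliminaries}\label{S:prelim}

We write $X=L^2_{\rm per}((0,T);\CM^2)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$ antilinear in the first slot, and we write $H^s$ for the corresponding periodic Sobolev spaces. Constants denoted by $C$, or implied by $\lesssim$ and $O(\cdot)$, never depend on $N$, $\xi$, $t$ or the data. We use the following textbook facts; see \cite{EN,Kato}.
\begin{itemize}
\item[(F1)] Let $A=D+B$ on a Hilbert space, with $D$ skew-adjoint and $B$ bounded. Then $A$ generates a $C^0$-semigroup with $\|e^{At}\|\leq e^{\|B\|t}$ and $(e^{At})^*=e^{A^*t}$. The semigroup preserves the domain of $A$ and commutes with $A$ and its spectral projections. For all $g$ and all $\lambda\in\CM$,
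\[
(A-\lambda)\int_0^1e^{-\lambda s}e^{As}g\,ds=e^{-\lambda}e^{A}g-g.
\]
\item[(F2)] A bounded operator $S$ on a complex Banach space has a spectral value $z$ with $|z|=\lim\|S^n\|^{1/n}$, the spectral radius. Since $z$ lies on the boundary of the spectrum, there are unit vectors $y_n$ with $(S-z)y_n\to0$.
\end{itemize}

\subsection{Floquet-Bloch Decomposition of Subharmonic Perturbations}

Let $\Lambda_\xi=1-(\partial_x+i\xi)^2$. This is a positive self-adjoint operator on $X$, with domain $H^2$, that commutes with $\cJ$. By \eqref{e:A},
\begin{equation}\label{e:Axi}
\cA_\xi=-I+\cJ\cL_\xi=\beta\cJ\Lambda_\xi+B,
\end{equation}
where $\cL_\xi=e^{-i\xi x}\cL e^{i\xi x}$ is self-adjoint and $B$ is a bounded multiplication operator independent of $\xi$. Since $\cJ^*=-\cJ=\cJ^{-1}$, fact (F1) applies to $\cA_\xi$ and to $\cA_\xi^*=-\beta\cJ\Lambda_\xi+B^*$.

From now on $\xi$ ranges over the closed interval $[-\pi/T,\pi/T]$. Definition~\ref{D:stab}(ii) remains valid at $\xi=\pi/T$, because multiplication by $e^{2\pi ix/T}$ conjugates $\cA_{\pi/T}$ to $\cA_{-\pi/T}$.

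Let $\Omega_N=\frac{2\pi}{NT}\ZM\cap[-\pi/T,\pi/T)$. Sorting the Fourier modes of $f\in L^2_N$ by their frequency modulo $2\pi/T$ gives a unique decomposition $f=\sum_{\xi\in\Omega_N}e^{i\xi x}f_\xi$ with $f_\xi\in X$. Summands with different $\xi$ are orthogonal, and $\cA$ acts on the summand $\xi$ as $\cA_\xi$. Hence, for $h,f\in L^2_N$,
\begin{equation}\label{e:bloch}
\langle h,f\rangle_{L^2_N}=N\sum_{\xi\in\Omega_N}\langle h_\xi,f_\xi\rangle,
\qquad
e^{\cA t}f=\sum_{\xi\in\Omega_N}e^{i\xi x}e^{\cA_\xi t}f_\xi.
\end{equation}

\subsection{Spectra of the Bloch Operators}

We first record what is needed from Definition~\ref{D:stab}, which is assumed from here on.

\begin{lemma}[The Critical Mode]\label{L:spec}
The following statements hold.
\begin{enumerate}
\item If $\cA_\xi u=\lambda u$ with $u\neq0$ and $\Re\lambda\geq0$, then $\xi=0$ and $u\in\CM\phi'$.
\item There is $\xi_1\in(0,\pi/T)$ such that, for $|\xi|\leq\xi_1$, the operator $\cA_\xi$ has an eigenvalue $\lambda_\xi$ with spectral projection $\Pi_\xi=\langle\widetilde\Phi_\xi,\cdot\rangle\Phi_\xi$, where $\lambda_0=0$ and
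\[
\|\Pi_\xi-\Pi_0\|\lesssim|\xi|,\qquad \|\Phi_\xi-\phi'\|\lesssim|\xi|,\qquad \|\widetilde\Phi_\xi\|_{L^\infty}\lesssim1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Definition~\ref{D:stab}(ii) forces $\xi=0$. Fix a nonzero $\chi\in C_c^\infty(\RM)$. As $\varepsilon\to0$, the function $\chi(\varepsilon x)u(x)$ has $L^2(\RM)$ norm of order $\varepsilon^{-1/2}$, while its image under $\cA-\lambda$ tends to zero. So $\lambda$ lies in the spectrum of $\cA$ on $L^2(\RM)$. Parts (i) and (iii) of the definition now give $\lambda=0$ and $u\in\CM\phi'$.

(ii) The operator $\cA_0$ has compact resolvent, so a small circle $\Gamma$ separates $0$ from the rest of its spectrum. Since $\|\cA_\xi-\cA_0\|_{H^2\to X}\lesssim|\xi|$, a Neumann series gives, for small $\xi$,
\[
\Pi_\xi:=\frac1{2\pi i}\oint_\Gamma(z-\cA_\xi)^{-1}dz=\Pi_0+O(|\xi|).
\]
Projections at distance less than one have equal rank. Thus the range of $\Pi_\xi$ is spanned by $\Phi_\xi:=\Pi_\xi\phi'=\phi'+O(|\xi|)$, an eigenfunction whose eigenvalue $\lambda_\xi$ lies inside $\Gamma$. Writing $\Pi_\xi=\langle\widetilde\Phi_\xi,\cdot\rangle\Phi_\xi$, we have $\|\widetilde\Phi_\xi\|=\|\Pi_\xi\|/\|\Phi_\xi\|\lesssim1$ and $\cA_\xi^*\widetilde\Phi_\xi=\overline{\lambda_\xi}\,\widetilde\Phi_\xi$. This equation bounds $\Lambda_\xi\widetilde\Phi_\xi$ in $X$, and hence bounds $\widetilde\Phi_\xi$ in $H^2\subset L^\infty$.
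\end{proof}

For $|\xi|>\xi_1$ we set $\Pi_\xi=0$.

\subsection{Decay of the Bloch Semigroups}

Let $S_\xi=e^{\cA_\xi}$ be the time-one map. The next lemma is the heart of the paper. It uses only the structure \eqref{e:Axi}, and no spectral information.

\begin{lemma}[Contraction up to a Compact Term]\label{L:key}
For all $|\xi|\leq\pi/T$ and $g\in X$,
\[
\|S_\xi g\|\leq e^{-1}\|g\|+C\|g\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
We drop the index $\xi$ and consider the commutator $K=[\cJ,S]=\cJ S-S\cJ$. If $u$ and $v$ solve $w_t=\cA_\xi w$ with data in $H^2$, then
\[
\frac{d}{dt}\langle\cJ u,v\rangle=-2\langle\cJ u,v\rangle-\langle\cL_\xi u,v\rangle+\langle u,\cL_\xi v\rangle=-2\langle\cJ u,v\rangle.
\]
The choice $u(0)=g$, $v(0)=\cJ g$ gives $\langle\cJ Sg,S\cJ g\rangle=e^{-2}\|g\|^2$, which extends to all $g\in X$ by density. Therefore
\[
\|Sg\|^2=\langle\cJ Sg,S\cJ g+Kg\rangle\leq e^{-2}\|g\|^2+\|Sg\|\,\|Kg\|,
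\]
and so $\|Sg\|\leq e^{-1}\|g\|+\|Kg\|$.

It remains to estimate $K$. Since $S$ commutes with its generator, $[\beta\cJ\Lambda,S]=[S,B]$ on $H^2$. Take the commutator of $\cJ$ with both sides. Because $\cJ$ commutes with $\cJ\Lambda$, and $K\cJ=-\cJ K$, we find
\begin{equation}\label{e:anti}
[\cJ,[S,B]]=[\beta\cJ\Lambda,K]=\beta\cJ(\Lambda K+K\Lambda)\quad\text{on }H^2.
\end{equation}
The left side is bounded on $X$, with norm at most $4\|B\|e^{\|B\|}$. A Fourier mode $h=c\,e^{2\pi ikx/T}$, with $c\in\CM^2$, satisfies $\Lambda h=\omega_kh$, where $\omega_k=1+(\xi+2\pi k/T)^2\gtrsim1+k^2$. Positivity of $\Lambda$ and \eqref{e:anti} give
\[
\omega_k\|Kh\|\leq\|(\Lambda+\omega_k)Kh\|=\|(\Lambda K+K\Lambda)h\|\lesssim|c|.
\]
For $g=\sum_kc_ke^{2\pi ikx/T}$, we sum over $k$ and use the Cauchy-Schwarz inequality:
\[
\|Kg\|\lesssim\sum_{k\in\ZM}\frac{|c_k|}{1+k^2}\lesssim\|g\|_{H^{-1}}.\qedhere
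\]
\end{proof}

We now combine the two lemmas. Uniformity in $\xi$ comes from treating the whole family $(S_\xi)$ as one operator.

\begin{proposition}\label{P:decay}
There is $\eta>0$ such that $\|e^{\cA_\xi t}(1-\Pi_\xi)\|\lesssim e^{-\eta t}$ for all $|\xi|\leq\pi/T$ and $t\geq0$.
\end{proposition}

\begin{proof}
Let $\mathbf S$ act by $(y_\xi)\mapsto(S_\xi y_\xi)$ on the Banach space of all bounded families $(y_\xi)_{|\xi|\leq\pi/T}$ with $y_\xi\in\ker\Pi_\xi$, equipped with the supremum norm. For $n\leq t<n+1$ we have $\|e^{\cA_\xi t}(1-\Pi_\xi)\|\lesssim\|\mathbf S^n\|$. It therefore suffices to show that $\mathbf S$ has spectral radius less than one.

Suppose not. Apply (F2), select from each approximate eigenvector a component of norm at least $1/2$, and normalize it. This yields $z\in\CM$ with $|z|\geq1$, frequencies $\xi_n$, and $g_n\in X$ such that
\[
\|g_n\|=1,\qquad \Pi_{\xi_n}g_n=0,\qquad \|S_{\xi_n}g_n-zg_n\|\to0.
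\]
Along a subsequence, $\xi_n\to\xi$ and $g_n\to g$ weakly in $X$, hence strongly in $H^{-1}$. Passing to the limit in Lemma~\ref{L:key} gives $1\leq|z|\leq e^{-1}+C\|g\|_{H^{-1}}$. Thus $g\neq0$.

Next, let $h\in H^2$. The orbit $e^{\cA_\xi^*s}h$, $0\leq s\leq1$, is bounded in $H^2$, and $\cA^*_{\xi_n}\to\cA^*_\xi$ in norm as operators from $H^2$ to $X$. By Duhamel's formula,
\[
S_{\xi_n}^*h-S_\xi^*h=\int_0^1e^{\cA_{\xi_n}^*(1-s)}\big(\cA_{\xi_n}^*-\cA_\xi^*\big)e^{\cA_\xi^*s}h\,ds\to0.
\]
Hence $\langle h,zg\rangle=\lim\langle S_{\xi_n}^*h,g_n\rangle=\langle h,S_\xi g\rangle$. As $H^2$ is dense, $S_\xi g=zg$.

Finally, we pass from $S_\xi$ to its generator in the usual way. Write $z=e^\mu$. The continuous function $s\mapsto e^{-\mu s}e^{\cA_\xi s}g$ on $[0,1]$ is not identically zero, so it has a nonzero Fourier coefficient. That is, for some $\lambda\in\mu+2\pi i\ZM$,
\[
u:=\int_0^1e^{-\lambda s}e^{\cA_\xi s}g\,ds\neq0.
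\]
By (F1), $(\cA_\xi-\lambda)u=z^{-1}S_\xi g-g=0$. Since $\Re\lambda=\log|z|\geq0$, Lemma~\ref{L:spec}(i) gives $\xi=0$ and $u=\Pi_0u$. But then $\Pi_0g_n=(\Pi_0-\Pi_{\xi_n})g_n\to0$, so $\Pi_0g=0$. As $\Pi_0$ commutes with $e^{\cA_0s}$, it follows that $u=\Pi_0u=0$, a contradiction.
\end{proof}

\section{Linear Modulational Decay of Subharmonic Perturbations}\label{S:sub}

With Proposition~\ref{P:decay} in hand, only the critical modes remain, and these evolve explicitly.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Omega_N'=\{\xi\in\Omega_N:|\xi|\leq\xi_1\}$. For $\xi\in\Omega_N'$ put $a_\xi=\langle\widetilde\Phi_\xi,f_\xi\rangle$, so that $\Pi_\xi f_\xi=a_\xi\Phi_\xi$. By \eqref{e:bloch} and Lemma~\ref{L:spec}(ii),
\begin{equation}\label{e:coef}
|a_\xi|=\frac1N\Big|\big\langle e^{i\xi x}\widetilde\Phi_\xi,f\big\rangle_{L^2_N}\Big|\lesssim\frac1N\|f\|_{L^1_N}.
\end{equation}
Among the operators $\cA_\xi$ with $\xi\in\Omega_N$, only $\cA_0$ has $0$ in its spectrum. Thus $\cP_{0,N}f=\Pi_0f_0=a_0\phi'$, and the constant subtracted in \eqref{e:r2} is $a_0$. Define
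\[
\gamma_N(x,t)=\sum_{\xi\in\Omega_N'}a_\xi e^{i\xi x+\lambda_\xi t}.
\]
Its $\xi=0$ term is $a_0$, and \eqref{e:bloch} gives
\[
e^{\cA t}f-\phi'\gamma_N=\sum_{\xi\in\Omega_N}e^{i\xi x}e^{\cA_\xi t}(1-\Pi_\xi)f_\xi+\sum_{\xi\in\Omega_N'}a_\xi e^{i\xi x+\lambda_\xi t}(\Phi_\xi-\phi').
\]
We compute the norm of each sum by the orthogonality relation in \eqref{e:bloch}. Using Proposition~\ref{P:decay}, the bound \eqref{e:coef}, and the inequalities $\Re\lambda_\xi\leq-\theta\xi^2$ and $\|\Phi_\xi-\phi'\|\lesssim|\xi|$, we obtain
\begin{equation}\label{e:two}
\begin{aligned}
\|\gamma_N-a_0\|_{L^2_N}^2&\lesssim G_0(t)\|f\|_{L^1_N}^2,\\
\|e^{\cA t}f-\phi'\gamma_N\|_{L^2_N}^2&\lesssim e^{-2\eta t}\|f\|_{L^2_N}^2+G_1(t)\|f\|_{L^1_N}^2,
\end{aligned}
\end{equation}
where
\[
G_m(t)=\frac1N\sum_{\xi\in\Omega_N\setminus\{0\}}\xi^{2m}e^{-2\theta\xi^2t},\qquad m=0,1.
\]
Set $\tau=1+t$. For $|\xi|\leq\pi/T$ we have $\xi^{2m}e^{-2\theta\xi^2t}\lesssim\xi^{2m}e^{-2\theta\xi^2\tau}\lesssim\tau^{-m}e^{-\theta\xi^2\tau}$. Since the Gaussian decreases on $(0,\infty)$,
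\[
G_m(t)\lesssim\frac{\tau^{-m}}{N}\sum_{j=1}^\infty e^{-\theta\tau(2\pi j/(NT))^2}\leq\tau^{-m}\int_0^\infty e^{-\theta\tau(2\pi y/T)^2}dy\lesssim\tau^{-m-1/2}.
\]
Inserting this in \eqref{e:two} proves \eqref{e:r2} and \eqref{e:r3}. These imply \eqref{e:r1}, because $\phi'$ is bounded and
\[
e^{\cA t}(1-\cP_{0,N})f=\big(e^{\cA t}f-\phi'\gamma_N\big)+\phi'(\gamma_N-a_0).\qedhere
\]
\end{proof}

\begin{remark}
If $f$ takes values in $\RM^2$, then $e^{\cA t}f$, $\phi'$ and $a_0$ are real. The estimates then persist when $\gamma_N$ is replaced by its real part, so the phase may be taken real.
\end{remark}

\section{Towards Other Settings}\label{S:scope}

The number $\xi_1$ may be chosen as small as we like, so Proposition~\ref{P:decay} supplies both of the Bloch semigroup bounds in \cite[Section 2.3]{HJP}. Those bounds are the only place where that paper uses the resolvent estimate and the Gearhart-Pr\"uss theorem. Its companion theorem on localized perturbations is therefore independent of these tools as well. Moreover, $e^{\cA_\xi t}(1-\Pi_\xi)$ commutes with $\cA_\xi$, whose graph norm is equivalent to the $H^2$ norm uniformly in $\xi$. Hence the proposition also holds in $H^2$.

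The argument has two limitations. First, the constants in Proposition~\ref{P:decay} come from compactness and are not explicit. Second, Lemma~\ref{L:key} depends on the damped Hamiltonian form \eqref{e:Axi}. It allows any bounded symmetric periodic potential in $\cL$, but it says nothing about operators without this structure. For those, the criterion of \cite{HJP}, which takes a resolvent bound as a hypothesis, remains available.

\end{document}
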